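\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{aspt}[thm]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Kal}{\mathcal{K}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Optimal ensemble sizes for ensemble Kalman filters\\ in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
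Ensemble Kalman filters (EnKF) are run with far fewer members than state variables, and covariance inflation is used to offset the sampling error. Majda and Tong proved that an inflated, spectrally projected EnKF tracks a uniformly observable linear system once the ensemble size exceeds an unspecified multiple of an effective dimension $p$. This paper finds the optimal order of that multiple and removes every hypothesis other than the effective dimension. Let $r>1$ be the inflation factor and $\eps=1-1/r$. If the projection keeps $3p$ directions, an ensemble of size $O(p/\eps)$ keeps the whole error covariance matrix below that of the reference Kalman filter, up to a factor arbitrarily close to one, uniformly in time and dimension. With fewer than $(p-1)/\eps$ members the filter can diverge. If the projection keeps exactly $p$ directions, the optimal order is $p/\eps^2$ instead. In the full rank case the critical ensemble size is found with its leading constant.
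\end{abstract}

\section{Introduction}

The ensemble Kalman filter (EnKF) \cite{Ev} replaces the covariance matrix of the Kalman filter by the sample covariance of $K$ simulated states. In geophysical applications $K$ is smaller than the state dimension $d$ by several orders of magnitude. Sampling makes such a filter overconfident \cite{FB}, so the sample covariance is multiplied at every step by a factor $r>1$. Since inflation costs accuracy, one wants to know how many members are needed to run safely with a given $r$ close to one.

Majda and Tong \cite{MT} gave the first long time error bound in the regime $K\ll d$. For linear systems with random coefficients they defined an effective dimension $p$, and showed that the Mahalanobis error stays bounded when $K/p$ exceeds a constant. That constant is not quantified, and the system must be uniformly observable, with bounded and boundedly invertible dynamics.

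Later work has gone in other directions. Bounds in terms of an effective rank hold for finitely many assimilation cycles \cite{AS,ABS}. Tong \cite{To} dominates the error covariance of a localized EnKF by its ensemble covariance at most times, assuming a stable localized structure. Sanz-Alonso and Waniorek \cite{SW} prove small noise accuracy for dissipative nonlinear models. Time-uniform approximation of the Kalman filter without inflation is known for constant coefficients, either when $K>d$ \cite{DNR} or when the dynamics are hyperbolic and free of noise \cite{CSW}. None of these results determines how $K$, $p$ and $r$ must be related for noisy, time dependent systems.

This paper determines that relation for the filter of \cite{MT}, with matching upper and lower bounds. The rest of the introduction describes the setting, the results and the method.

\subsection{Signal, observations and the reference filter}

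Consider the system
\begin{equation}\label{sys}
X_{n+1}=A_nX_n+B_n+\xi_{n+1},\qquad Y_{n+1}=H_nX_{n+1}+\zeta_{n+1},\qquad X_n\in\R^d.
\end{equation}
The coefficients may be random. We condition on their whole sequence throughout, and so treat them as deterministic. Given the coefficients, $\xi_{n+1}$ and $\zeta_{n+1}$ are centered with covariances $\Sigma_n$ and $I$. All noises are uncorrelated with each other and with the square integrable initial filter error. They need not be Gaussian.

The Kalman update sends a positive definite forecast covariance $P$ to $\Kal_n(P)=(P^{-1}+H_n^TH_n)^{-1}$. For every matrix $G$,
\begin{equation}\label{joseph}
\Kal_n(P)\preceq (I-GH_n)P(I-GH_n)^T+GG^T,
\end{equation}
with equality at the Kalman gain $G=\Kal_n(P)H_n^T$. In particular $\Kal_n$ is monotone and concave. As in \cite{MT}, performance is measured against the covariance $\Rt_n$ of an inflated Kalman filter. The effective dimension $p$ counts the directions in which uncertainty exceeds a threshold $\rho$; see Assumption \ref{aspt}.

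\subsection{Covariance fidelity and the ensemble size}

The filter keeps the $\ell$ leading directions of its posterior covariance. Let $e_n$ be its error and $\eps=1-1/r$. Informally, our result is as follows.

\begin{thm}
Suppose that \eqref{sys} has effective dimension $p$, and fix $\delta>0$. There is a constant $\D_\delta$, depending only on $\delta$, such that
\[
\E\, e_ne_n^T\preceq(1+\delta)\Rt_n
\]
up to a geometrically decaying transient, provided that $\ell=3p$ and $K\ge\D_\delta\, p/\eps$, or that $\ell=p$ and $K\ge\D_\delta\, p/\eps^2$. The order $p/\eps$ is necessary for every $\ell$ when $p\geq 2$. The order $p/\eps^2$ is necessary for $\ell=p$ once $p$ exceeds a multiple of $\log(1/\eps)$.
\end{thm}

The precise statements are Theorems \ref{thm:main} and \ref{thm:lower}. Sample covariances fluctuate by $\sqrt{p/K}$ in operator norm, so an argument in which inflation covers the sampling error at each step needs $K$ of order $p/\eps^2$. The theorem shows that inflation of order $p/K$ suffices, as long as the projection leaves some room.

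\subsection{Framework of the proof: a signed defect and a Lyapunov function}

We track the error covariance conditioned on the ensemble, as in \cite{To}, and compare the ensemble with $\Rt_n$ through scalar ratios, as in \cite{MT}. There are three further ingredients.

First, sampling errors are accumulated with their signs, so that they cancel over time. We measure their sum by the moments of a Gaussian bilinear form. This adapts the uniform smoothness method for matrix products \cite{HNTW}, where Schatten norms cost a logarithm of the dimension.

Second, sampling changes the ratio of the ensemble covariance to $\Rt_n$ additively, by about $p/K$ per step. Large ratios are therefore exponentially unlikely, which replaces the observability assumption.

Third, a projection of rank $3p$ loses nothing while this ratio is below two. A Lyapunov function controls the remaining losses.

\subsection{Preliminaries}

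Section \ref{sec:alg} describes the filter and Section \ref{sec:res} states the results. Section \ref{sec:ex} gives the examples behind the lower bounds. Section \ref{sec:proof} proves the upper bounds, using random matrix estimates from Section \ref{sec:rmt}.

We write $N=K-1$, $C^\rho=C+\rho I$ and $\|v\|_C^2=v^TC^{-1}v$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The positive part of a number or symmetric matrix is $(\cdot)_+$. The $j$-th largest eigenvalue is $\lambda_j$, taken to be zero for $j>d$. A \emph{standard} random vector or matrix has independent $\mathcal N(0,1)$ entries. The letters $\D$ and $c$ denote positive absolute constants that may change from line to line.

\section{EnKF with inflation and spectral projection}\label{sec:alg}

The filter is Algorithm 1 of \cite{MT}, with parameters $r>1$, $\rho,\tau>0$ and a projection rank $1\le\ell\le N$. The choice made in \cite{MT} is $\ell=p$. The ensemble is stored as a mean $\overline X_n$ and a $d\times K$ spread matrix $S_n$ whose columns sum to zero. Its covariance is $C_n=S_nS_n^T/N$.

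\subsection{Forecast step}

Let $\Sigma_n^+=(\rho A_nA_n^T+\Sigma_n-\tau\rho r^{-1}I)_+$. Draw $\xi^{(1)}_{n+1},\dots,\xi^{(K)}_{n+1}$ from $\mathcal N(0,\Sigma_n^+)$, independently of each other and of everything else. Let $\bar\xi_{n+1}$ be their mean, and set
\[
\widehat X_{n+1}=A_n\overline X_n+B_n+\bar\xi_{n+1},\qquad
\widehat S_{n+1}=\sqrt r\,\big(A_nS_n+[\xi^{(k)}_{n+1}-\bar\xi_{n+1}]_{k\le K}\big).
\]
The forecast covariance is $\Ph_{n+1}=\widehat S_{n+1}\widehat S_{n+1}^T/N+\tau\rho I$. Let $\F_n$ be generated by the centered perturbations up to time $n$. Then
\begin{equation}\label{Pbar}
\Pb_{n+1}:=\E[\Ph_{n+1}\mid\F_n]=rA_nC_nA_n^T+r\Sigma_n^++\tau\rho I\succeq r(A_nC_n^\rho A_n^T+\Sigma_n).
\end{equation}

\subsection{Assimilation step}

Set
\[
Q_{n+1}=\Kal_n(\Ph_{n+1}),\quad G_{n+1}=Q_{n+1}H_n^T,\quad
\overline X_{n+1}=\widehat X_{n+1}+G_{n+1}(Y_{n+1}-H_n\widehat X_{n+1}).
\]
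Let $u_i$ be orthonormal eigenvectors of $Q_{n+1}$, in decreasing order of the eigenvalues. The new spread is any $\F_{n+1}$-measurable spread matrix with covariance
\[
C_{n+1}=\sum_{i\le\min(\ell,d)}(\lambda_i(Q_{n+1})-\rho)_+\,u_iu_i^T.
\]
We obtain $C_0$ in the same way from a given positive definite $Q_0$. Any $C_0$ of rank at most $\ell$ arises from $Q_0=C_0^\rho$. Comparing eigenvalues gives
\begin{equation}\label{chi}
C_n\preceq Q_n\preceq\chi_nC_n^\rho,\qquad \chi_n:=\max\{1,\lambda_{\ell+1}(Q_n)/\rho\}.
\end{equation}

\subsection{Error covariance}

Let $e_n=\overline X_n-X_n$, $\Err_n=\E[e_ne_n^T\mid\F_n]$ and $L_{n+1}=I-G_{n+1}H_n$. Then
\[
e_{n+1}=L_{n+1}(A_ne_n+\bar\xi_{n+1}-\xi_{n+1})+G_{n+1}\zeta_{n+1}.
\]
The gains depend only on the centered perturbations, which are independent of the sample means, the system noises and $e_0$. Hence, with $\widehat\Err_{n+1}=A_n\Err_nA_n^T+\Sigma_n+\Sigma_n^+/K$,
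\begin{equation}\label{rec}
\begin{aligned}
\Err_{n+1}&=L_{n+1}\widehat\Err_{n+1}L_{n+1}^T+G_{n+1}G_{n+1}^T,\\
Q_{n+1}&=L_{n+1}\Ph_{n+1}L_{n+1}^T+G_{n+1}G_{n+1}^T.
\end{aligned}
\end{equation}

\section{Main results: EnKF performance and its limits}\label{sec:res}

\subsection{Effective dimension}

The reference covariance of \cite{MT} is any positive definite solution, stationary or not, of
\begin{equation}\label{ref}
\Rh_{n+1}=r^2(A_n\Rt_nA_n^T+\Sigma_n^++\tau\rho I),\qquad \Rt_{n+1}=\Kal_n(\Rh_{n+1}).
\end{equation}
Of the two assumptions in \cite{MT} we keep only the first.

\begin{aspt}\label{aspt}
For every $n$, the rank of $\Sigma_n^+$ is at most $p$ and $\lambda_{p+1}(\Rt_n)\le\rho$.
\end{aspt}

\subsection{Covariance fidelity and filter error}

Define
\[
\kappa_n=\inf\{\kappa\ge1:\Err_n\preceq\kappa Q_n\},\qquad
\nu_n=\inf\{\nu\ge1:Q_n\preceq\nu\Rt_n\}.
\]
The initialization enters our bounds only through
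\[
\Lambda_n=1+(\kappa_0F(\nu_0)-1)r^{-n/3},\qquad F(\nu)=\exp\big(4\eps^{-1}\log\nu\,(1+\log\nu)\big).
\]
Thus $\Lambda_n\to1$ geometrically, and $\Lambda_n\equiv1$ if $\Err_0\preceq Q_0\preceq\Rt_0$.

\begin{thm}\label{thm:main}
There is an absolute constant $\D$ with the following property. Let Assumption \ref{aspt} hold, let $s\ge1$ and $0<\delta\le1$, and suppose that either
\[
\text{\rm(a)}\ \ \ell\ge3p,\ \ K\ge\D\frac{\ell+s}{\delta^2\eps},
\qquad\text{or}\qquad
\text{\rm(b)}\ \ \ell\ge p,\ \ K\ge\D\frac{\ell+s}{\delta^2\eps^2}.
\]
Then for all $n\ge0$ the variable $\Theta_n=\kappa_n\nu_n$ satisfies
\[
\Err_n\preceq\Theta_nC_n^\rho,\qquad \Err_n\preceq\Theta_n\Rt_n,\qquad C_n\preceq\Theta_n\Rt_n,\qquad
\|\Theta_n\|_{L^s}\le(1+\delta)\Lambda_n.
\]
\end{thm}

Taking expectations and traces gives the error bounds.

\begin{cor}
Under the same conditions, $\E\,e_ne_n^T\preceq(1+\delta)\Lambda_n\Rt_n$, and
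\[
\E\|e_n\|^2_{C_n^\rho}\le(1+\delta)\Lambda_n\,d,\qquad
\E|e_n|^2\le(1+\delta)\Lambda_n\big(p\|\Rt_n\|+\rho d\big).
\]
\end{cor}

For comparison, \cite{MT} assumes observability over $m$ steps and bounds on $A_n$, $A_n^{-1}$, $\Sigma_n$, $\Rt_n$ and $\Rt_n^{-1}$. Its limiting bound for $\E\|e_n\|_{C_n^\rho}$ is about $\sqrt d/(1-r^{-m/6})$, and its bound for $\E|e_n|$ has the further factor $(\sup_n\|\Rt_n\|+\rho)^{1/2}$. That paper asks whether $\sqrt d$ can be replaced by $\sqrt p$. The corollary does so in the term that involves $\|\Rt_n\|$. A term of order $\rho d$ must remain. Indeed, if $A_n=H_n=0$, $\Sigma_n=\tau\rho r^{-1}I$ and $\tau=r^{-2}$, then $\Rt_n=\rho I$ satisfies Assumption \ref{aspt}, while $\E|e_n|^2=\rho d/r^3$ for $n\geq 1$.

\subsection{Exponential stability}

A shift of the initial mean is propagated by $U_n=L_nA_{n-1}\cdots L_1A_0$.

\begin{cor}
Under the same conditions, $\E\|\Rt_n^{-1/2}U_nQ_0^{1/2}\|^2\le4F(\nu_0)r^{-n/3}$.
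\end{cor}

\begin{proof}
The matrix $U_n$ does not depend on $\Err_0$, and $U_n\Err_0U_n^T\preceq\Err_n$ by \eqref{rec}. Fix $n$ and apply Theorem \ref{thm:main} with $\Err_0=r^{n/3}Q_0$.
\end{proof}

\subsection{Optimality of the ensemble size}

Start from $\Err_0=Q_0=\Rt_0=\rho I$. We say that the EnKF \emph{diverges} if $\sup_n\|\Rt_n\|<\infty$, while $\E|e_{2n}|^2$ and $\E\|e_{2n}\|^2_{C^\rho_{2n}}$ grow exponentially in $n$.

\begin{thm}\label{thm:lower}
There are absolute constants $c,\D>0$ such that, for $p\ge2$, in each of the following cases the EnKF diverges on some system satisfying Assumption \ref{aspt}.
\begin{enumerate}
\item[\rm(a)] $\eps(K-1)<p-1$, with $\ell,\rho,\tau$ arbitrary. Here the coefficients are constant and $d=p$.
\item[\rm(b)] $K\le cp/\eps^2$, $\ell=p\ge\D\log(1/\eps)$ and $\rho=\tau=1$.
\end{enumerate}
\end{thm}

Both examples extend to any larger $d$ by adding coordinates with $A_n=\Sigma_n=0$ and $H_n=\rho^{-1/2}I$. In the full rank case, the leading constant in (a) is exact.

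\begin{thm}\label{thm:full}
Let $\ell=d$ and $\eps(K-1)>d+3$. Then $\beta:=N/(r(N-d-3))<1$, and for every system \eqref{sys},
\[
\E\|e_n\|^2_{C_n^\rho}\le\beta^n\,\E\|e_0\|^2_{Q_0}+\frac{3d}{1-\beta}.
\]
\end{thm}

So for $\ell=d$ the critical value of $\eps(K-1)$ lies between $d-1$ and $d+3$.

\section{Two examples of filter divergence}\label{sec:ex}

This section proves Theorem \ref{thm:lower}. Put $k=p-1$. Rows of spread matrices are orthogonal to $(1,\dots,1)$, and we write them in an orthonormal basis of that hyperplane. Centered standard rows then become standard vectors in $\R^N$.

In both examples the first coordinate is weakly unstable, and at even times it is observed with a small coefficient $h$. Thus $[C_{2n}]_{11}\le h^{-2}$, and $\|e_{2n}\|^2_{C_{2n}^\rho}\ge[e_{2n}]_1^2/(h^{-2}+\rho)$ by Cauchy--Schwarz. It therefore suffices to make $\E[\Err_{2n}]_{11}$ grow exponentially.

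\subsection{Divergence from spurious correlations}

Suppose $\eps N<k$. With $a>1$ and $\sigma,h>0$ to be chosen, take
\[
A_n=\diag(a,0_k),\qquad \Sigma_n=\diag\big(0,(\sigma^2+\tau\rho/r)I_k\big),\qquad H_n=\diag(h,I_k).
\]
Assumption \ref{aspt} holds because $d=p$, and $\Rt_{n+1}\preceq(H_n^TH_n)^{-1}$.

The last $k$ rows of $\widehat S_{n+1}$ form $\sqrt r\sigma Z$ with $Z$ standard. The first row $x$ is independent of $Z$, and $\E|x|^2/N\le ra^2(\E[C_n]_{11}+\rho)$. Assimilate the last $k$ observations first. The variance of the first coordinate becomes
\[
v_{n+1}=\tau\rho+\tfrac1N\,x^T\big(I-Z^T(ZZ^T+tI)^{-1}Z\big)x,\qquad t=\frac{N(1+\tau\rho)}{r\sigma^2},
\]
and then $[Q_{n+1}]_{11}=v_{n+1}/(1+h^2v_{n+1})$.

By rotation invariance, $\E Z^T(ZZ^T+tI)^{-1}Z=bI$ for a scalar $b$. As $\sigma\to\infty$, $b\to\min(k/N,1)>\eps$. Fix $\sigma$ and $a>1$ such that $ra^2(1-b)<1$. Since $C_0=0$ and $[C_n]_{11}\le v_n$, we have
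\[
\E v_{n+1}\le\tau\rho+ra^2(1-b)(\E v_n+\rho),\qquad v_0:=0.
\]
So $\E v_n\le\bar v$ for a constant $\bar v$ that depends on neither $n$ nor $h$.

Now $[L_n]_{11}=1-h^2[Q_n]_{11}=(1+h^2v_n)^{-1}$, and \eqref{rec} gives $[\Err_{n}]_{11}\ge a^2[L_n]_{11}^2[\Err_{n-1}]_{11}$. By Jensen's inequality,
\[
\E[\Err_n]_{11}\ge\rho\exp\big(2n(\log a-h^2\bar v)\big).
\]
Taking $h$ small proves part (a).

\subsection{Divergence from a tight projection}

By part (a) we may assume $\eps N\ge k$. Then $\mu:=\sqrt{k/N}$ satisfies $\eps/\sqrt{2c}\le\mu\le\sqrt\eps$. By choosing $c$ small, we may assume that $\mu\ge800\eps$ and that $\eps$ and $\mu$ are below any given absolute constant.

Split $\R^{2k+1}$ into blocks of sizes $1,k,k$. Let $\sigma^2=2/\eps$, $h^2=\eps/16$ and $h_*^2=1-1/(2r^3)$. The coefficients are scalar on each block:
\[
\begin{array}{c|ccc}
 & A_n&\Sigma_n&H_n\\ \hline
n\text{ even}&\diag(r,0,0)&\diag(0,\sigma^2+r^{-1},0)&\diag(0,0,1)\\
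n\text{ odd}&\diag(r^{-1/2},(r\sigma)^{-1},0)&\diag(0,0,\sigma^2+r^{-1})&\diag(h,h_*,0)
\end{array}
\]
Then $\Sigma_n^+$ is $\diag(r^2-r^{-1},\sigma^2,0)$ or $\diag(0,0,\sigma^2)$, of rank at most $p$. At odd times the third block of $\Rt_n$ is below $1$ and the second is $r^2(\sigma^2+1)$. At even times $n\geq2$ the second block of $\Rh_n$ is $r^2(2+\sigma^{-2})\le2r^3$, so that of $\Rt_n$ is at most $1$. Hence Assumption \ref{aspt} holds. The sequence $\Rt_n$ is bounded, because in each period the first block is observed and the others are reset.

We show that a spuriously large eigenvalue of the second block keeps pushing the first coordinate out of the projection. Precisely, let $n$ be even and suppose $[C_n]_{11}\le\eps$. We claim that, with conditional probability at least $1-\eps/4$,
\begin{equation}\label{claim}
[Q_{n+2}]_{11}\le2\qquad\text{and}\qquad[C_{n+2}]_{11}\le\eps.
\end{equation}
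On this event, \eqref{rec} gives
\[
[\Err_{n+2}]_{11}\ge r(1-h^2[Q_{n+2}]_{11})^2[\Err_n]_{11}\ge r(1-\eps/4)[\Err_n]_{11}.
\]
Since $C_0=0$, the claim implies $\E[\Err_{2j}]_{11}\ge(r(1-\eps/2))^j$. As $r(1-\eps/2)>1$, part (b) follows.

\medskip\noindent\textbf{Step 1: the good event.}
Let $x$ be the first row of $\widehat S_{n+1}$, and let $t=|x|^2/N$. Then $t\le2r^3\eps+2(r^3-1)|z|^2/N$ for a standard $z\in\R^N$. The forecast spread at time $n+1$ lives on the first two blocks, which are unobserved and have total size $p$. Assimilation therefore changes it only by an orthogonal matrix on the right, which does not affect the law of what follows. Thus
\[
\Ph:=\Ph_{n+2}=I+\tfrac1NYY^T,\qquad Y=\begin{pmatrix}x^T\\ Z_2\\ \sqrt r\sigma Z_3\end{pmatrix},
\]
with independent standard $k\times N$ matrices $Z_2,Z_3$, independent of $x$. Let $Z_2'$ be the restriction of $Z_2$ to the orthogonal complement of $x$ and the rows of $Z_3$. Define $Z_3'$ symmetrically. Each is a standard $k\times N'$ matrix, where $N'=N-k-1$.

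Each of the following fails with probability exponentially small in $k$:
\begin{enumerate}
\item[(i)] $|z|^2\le2N$, and hence $t\le20\eps\le\mu/40$;
\item[(ii)] the projection of $x$ on the span of the rows of $Z_2,Z_3$ has squared length at most $8\mu^2|x|^2$;
\item[(iii)] $Z_3'Z_3'^T\succeq\frac N2I$;
\item[(iv)] $\|Z_2'\|\ge\sqrt N+\sqrt k/4$.
\end{enumerate}
Items (i) and (ii) are chi-square tail bounds, and (iii) follows from \eqref{DS} below. For (iv), use the bidiagonal reduction of \cite{Si}. Rotate the first row, the rest of the first column, and the rest of the second row onto coordinate axes. The leading $2\times2$ block is then triangular, and its entries are chi variables with $N'$, $k-1$ and $N'-1$ degrees of freedom. Its norm is at least half their sum. Apart from an event of probability exponentially small in $k$, each is within $\sqrt k/20$ of the square root of its degree. Since $\sqrt{N'-1}\ge\sqrt N-2\mu\sqrt k$, this gives (iv). Because $p\ge\D\log(1/\eps)$, all four hold with probability at least $1-\eps/4$.

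\medskip\noindent\textbf{Step 2: all $p$ places are taken.}
We have $YY^T\succeq Y\Pi Y^T$ for every orthogonal projection $\Pi$. Averaging the two projections that define $Z_2'$ and $Z_3'$ gives
\[
\Ph\succeq I+\tfrac1N\diag\big(0,\ (1-\eps)Z_2'Z_2'^T,\ \eps r\sigma^2Z_3'Z_3'^T\big).
\]
On the right, the third block is at least $2I$, and the second has an eigenvalue at least $2+\mu/3$. Moreover
\[
(2+\mu/3)^{-1}+h_*^2\le1-\mu/13+3\eps/2\le1-\mu/20.
\]
By monotonicity of the Kalman update, $Q:=Q_{n+2}$ has $\lambda_p(Q)\ge1+\mu/20$. On the other hand, $v:=[Q]_{11}\le1+t\le1+\mu/40$, which proves the first part of \eqref{claim}.

\medskip\noindent\textbf{Step 3: the first coordinate is discarded.}
Let $\mathbf e$ be the first basis vector and $f=Q\mathbf e-v\mathbf e$. The eigenpairs of $Q$ satisfy $f\cdot u_i=(\lambda_i-v)\,\mathbf e\cdot u_i$. For $i\le p$ we have $\lambda_i-v\ge(\lambda_i-1)/2$ and $\lambda_i/(\lambda_i-1)\le21/\mu$. Therefore
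\[
[C_{n+2}]_{11}=\sum_{i\le p}(\lambda_i-1)(\mathbf e\cdot u_i)^2\le\frac{84}\mu\,f^TQ^{-1}f=\frac{84v^2}\mu\Big([Q^{-1}]_{11}-\frac1v\Big).
\]
Ignoring the other observations gives $1/v\ge h^2+1/(1+t)$. Also $[Q^{-1}]_{11}=h^2+[\Ph^{-1}]_{11}$, and by (ii),
\[
1/[\Ph^{-1}]_{11}=\min_{y\cdot\mathbf e=1}y^T\Ph y\ge1+t-8\mu^2t.
\]
So $[Q^{-1}]_{11}-1/v\le8\mu^2t$, and $[C_{n+2}]_{11}\le\D\mu\eps\le\eps$. This proves \eqref{claim}.

\section{Rigorous analysis of the filter error}\label{sec:proof}

In this section Assumption \ref{aspt} holds and $\ell\ge p$. Within a single step we often drop time indices.

\subsection{Structure of the sampling error}

Write $\xi_{n+1}^{(k)}=\Gamma_nz_{n+1}^{(k)}$, where $\Gamma_n\Gamma_n^T=\Sigma_n^+$ and $z_{n+1}^{(k)}\in\R^\ell$ is standard. Enlarge $\F_n$ so that it is generated by the centered $z_j^{(k)}$, $j\le n$. This does not change \eqref{rec}.

Choose an $\F_n$-measurable orthonormal basis of $(1,\dots,1)^\perp$ whose first $\ell$ vectors span a space containing the rows of $S_n$. In this basis $A_nS_n=\sqrt N[M_n,0]$, where $M_n$ has $\ell$ columns and $M_nM_n^T=A_nC_nA_n^T$. The centered perturbations become $\Gamma_nZ$, where $Z$ is a standard $\ell\times N$ matrix independent of $\F_n$. Split $Z=[Z',Z'']$ with $Z'$ square, and let $s_i(Z)$ be its singular values. Put
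\begin{equation}\label{Omega}
\Omega=\begin{pmatrix}0&Z'^T/\sqrt N\\ Z'/\sqrt N&ZZ^T/N-I\end{pmatrix},\qquad
\eta=\max\Big\{\frac{\|Z'\|}{\sqrt N},\ \max_{i\le\ell}\Big|\frac{s_i(Z)}{\sqrt N}-1\Big|\Big\}.
\end{equation}
Then
\begin{equation}\label{sample}
\Ph_{n+1}=\Pb_{n+1}+r[M_n,\Gamma_n]\,\Omega_{n+1}\,[M_n,\Gamma_n]^T.
\end{equation}
Equivalently, $W:=\Pb^{-1/2}\Ph\,\Pb^{-1/2}=I+J\Omega J^T$, where $J=\sqrt r\,\Pb^{-1/2}[M_n,\Gamma_n]$ is $\F_n$-measurable and $\|J\|\le1$.

By \cite[Corollary 5.35]{Ve}, all singular values of a standard $a\times b$ matrix with $a\le b$ lie in
\begin{equation}\label{DS}
[\sqrt b-\sqrt a-t,\ \sqrt b+\sqrt a+t]\quad\text{with probability at least }1-2e^{-t^2/2}.
\end{equation}
Hence $\Prob(\sqrt N\eta>2\sqrt\ell+t)\le4e^{-t^2/2}$. Integrating this tail gives
\begin{equation}\label{eta}
\E e^{N\eta^2/8}\le5e^\ell\le e^{3\ell},\qquad \|\eta\|_{L^q}\le\D\sqrt{(\ell+q)/N}\quad(q\geq1).
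\end{equation}

\subsection{Covariance fidelity via a signed defect}

The losses from the projection are collected in the sequence
\[
\gamma_0=\kappa_0,\qquad\gamma_{n+1}=\max\{1,\ r^{-1/2}\gamma_n\chi_n\}.
\]
The next lemma shows that sampling adds little to them.

\begin{lem}\label{lem:fid}
Let $q\ge2\ell$ be an even integer and $N\ge\D q/\eps$. There are random symmetric matrices $\Psi_n$ such that
\[
\kappa_n\le\gamma_n(1+\|\Psi_n\|),\qquad\big\|\,\|\Psi_n\|\,\big\|_{L^q}\le\D\sqrt{q/(N\eps)}.
\]
\end{lem}

\begin{proof}
Define $\Delta_0=0$ and
\[
\Delta_{n+1}=L\Big(\frac{\gamma_n}{\gamma_{n+1}}A\Delta_nA^T+\Pb-\Ph\Big)L^T.
\]
We claim that $\Err_n\preceq\gamma_n(Q_n+\Delta_n)$. This holds for $n=0$. Suppose it holds for $n$. By \eqref{chi}, \eqref{Pbar} and $r\Sigma_n^+\preceq\Pb$,
\[
\widehat\Err_{n+1}-\gamma_nA\Delta_nA^T\preceq\gamma_n\chi_n(1+1/K)\,r^{-1}\Pb\preceq\gamma_{n+1}\Pb.
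\]
The last step uses $\gamma_n\chi_n\le\sqrt r\gamma_{n+1}$, $r^{-1/2}\le1-\eps/2$ and $K\geq 2/\eps$. Substituting in \eqref{rec} and using $\gamma_{n+1}\ge1$ proves the claim for $n+1$.

The first assertion now holds with $\Psi_n=Q_n^{-1/2}\Delta_nQ_n^{-1/2}$. These matrices satisfy
\[
\Psi_{n+1}=O\big(W^{-1/2}T\Psi_nT^TW^{-1/2}+W^{-1}-I\big)O^T,
\]
where
\[
O=Q_{n+1}^{-1/2}L\Pb^{1/2}W^{1/2},\qquad T=(\gamma_n/\gamma_{n+1})^{1/2}\,\Pb^{-1/2}AQ_n^{1/2}.
\]
We have $\|O\|\le1$ by \eqref{rec}. The matrix $T$ is $\F_n$-measurable, and $\|T\|^2\le\gamma_n\chi_n/(r\gamma_{n+1})\le r^{-1/2}$.

Let $\tn\cdot$ be the norm of Section \ref{sec:norm}, and put $x_n=\big\|\tn{\Psi_n}\big\|_{L^q}^2$. Remove $O$ by \eqref{ideal}, apply Theorem \ref{thm:rmt} conditionally on $\F_n$, and use Minkowski's inequality in $L^{q/2}$. This gives
\[
x_{n+1}\le(1+\D q/N)(1-\eps)x_n+\D q/N\le(1-\eps/2)x_n+\D q/N.
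\]
Since $x_0=0$ and $\|\cdot\|\le\tn\cdot$, the second assertion follows.
\end{proof}

\subsection{Covariance control via an additive comparison}

Fix $0<\theta\le1$, and define
\[
y_0=0,\qquad y_{n+1}=\Big(\frac{y_n+4\eta_{n+1}^2/\theta}r-\eps\Big)_+,\qquad z_n=(\nu_0-1)r^{-n}.
\]
Applying \eqref{joseph} with the gain of the reference filter shows that, for $t\ge1$ and $E\succeq0$,
\begin{equation}\label{comp}
\Ph_{n+1}\preceq t\Rh_{n+1}+E\quad\Longrightarrow\quad Q_{n+1}\preceq t\Rt_{n+1}+E',
\end{equation}
where $E'\succeq 0$ has rank at most that of $E$.

\begin{lem}\label{lem:nu}
For all $n$, $\nu_n\le1+\theta+y_n+z_n$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. Suppose $Q_n\preceq\nu\Rt_n$ with $\nu=1+\theta+y_n+z_n$. For a vector $v$, put $a=|\Rt_n^{1/2}A^Tv|$ and $b=|\Gamma_n^Tv|$. Then $|M_n^Tv|\le\sqrt\nu a$, and \eqref{sample} gives
\[
r^{-1}v^T\Ph v\le\nu a^2+2\eta\sqrt\nu\,ab+(1+\eta)^2b^2+\tau\rho|v|^2.
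\]
Since $\nu\ge1+\theta$, we have $\nu-1-\theta/2\ge\nu\theta/4$. Hence
\[
2\eta\sqrt\nu\,ab\le\frac{4\eta^2}\theta a^2+\Big(\nu-1-\frac\theta2\Big)b^2,\qquad
(1+\eta)^2\le1+\frac\theta2+\frac{3\eta^2}\theta.
\]
Comparing with \eqref{ref},
\[
\Ph\preceq r^{-1}(\nu+4\eta^2/\theta)\Rh_{n+1}\preceq(1+\theta+y_{n+1}+z_{n+1})\Rh_{n+1}.
\]
Now apply \eqref{comp} with $E=0$.
\end{proof}

\begin{lem}\label{lem:chi}
We have $\chi_n\le\nu_n$. If $\ell\ge3p$, then also $\chi_{n+1}\le\max\{1,\nu_n-1\}$.
\end{lem}

\begin{proof}
Assumption \ref{aspt} gives $\lambda_{p+1}(Q_n)\le\nu_n\rho$, which proves the first claim. For $0\le x\le\nu_n\rho$ we have $(x-\rho)_+\le(1-1/\nu_n)x$. So there is $E_0\succeq0$ of rank at most $p$ with
\[
C_n\preceq(1-1/\nu_n)Q_n+E_0\preceq(\nu_n-1)\Rt_n+E_0.
\]
Let $t=\max\{1,\nu_n-1\}$. If $\Gamma_n^Tv=0$ and $E_0A^Tv=0$, then
\[
v^T\Ph v=rv^TAC_nA^Tv+\tau\rho|v|^2\le t\,v^T\Rh_{n+1}v.
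\]
Such $v$ form a subspace of codimension at most $2p$, so $E=(\Ph-t\Rh_{n+1})_+$ has rank at most $2p$. By \eqref{comp} and Weyl's inequality, $\lambda_{3p+1}(Q_{n+1})\le t\lambda_{p+1}(\Rt_{n+1})\le t\rho$.
\end{proof}

\subsection{A Lyapunov function}

The random part of $\log\gamma_n$ will be dominated by
\[
w_0=0,\qquad w_{n+1}=(w_n+y_n-\eps/12)_+.
\]

\begin{lem}\label{lem:lyap}
Let $\alpha=N\theta/32$ and $q\ge1$. If $\alpha\eps\ge\max\{24,6\ell,q\}$, then for all $n$,
\[
\|e^{y_n}-1\|_{L^q},\ \|e^{w_n}-1\|_{L^q}\le12\,e^{-\alpha\eps/(2q)}.
\]
\end{lem}

\begin{proof}
Put $\beta=e^{-\alpha\eps/2}\le1/2$ and $\phi_n=e^{\alpha y_n}-1$. By \eqref{eta}, $\E e^{4\alpha\eta^2/\theta}\le e^{\alpha\eps/2}$. Since $e^{x_+}-1\le e^x$,
\[
\E[\phi_{n+1}\mid\F_n]\le\beta e^{\alpha(1-\eps)y_n}\le\beta(1+\phi_n).
\]
In particular $\E\phi_n\le2\beta$. Let $V_n=1+2\eps\phi_n$. By concavity $e^{\alpha\eps y_n}\le1+\eps\phi_n$, so
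\begin{equation}\label{drift}
e^{\alpha\eps y_n}\E[V_{n+1}\mid\F_n]\le1+\eps\phi_n+2\eps\beta(1+\phi_n)\le V_n+2\eps\beta\le e^\eps V_n.
\end{equation}

Next let $\psi_n=e^{\alpha\eps w_n}-1$. Because $\alpha\eps\ge24$,
\[
\psi_{n+1}\le e^{-2\eps}e^{\alpha\eps y_n}\psi_n+(e^{\alpha\eps y_n}-1).
\]
Multiply by $V_{n+1}\ge1$, take expectations, and use \eqref{drift} on both terms:
\[
\E\psi_{n+1}V_{n+1}\le e^{-\eps}\E\psi_nV_n+(\E V_n+2\eps\beta-1)\le(1-\eps/2)\E\psi_nV_n+6\eps\beta.
\]
Hence $\E\psi_n\le12\beta$. Finally, $(e^x-1)^q\le e^{qx}-1$ for $x\ge0$, and $q\le\alpha\eps\le\alpha$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The three matrix inequalities follow from \eqref{chi} and $\chi_n\le\nu_n$. It remains to bound $\Theta_n$.

Let $q$ be the smallest even integer with $q\ge\max\{2\ell,3s\}$. In case (a) put $\theta=\delta/12$ and $n'=n-1$. In case (b) put $\theta=\delta\eps/12$ and $n'=n$. Set $y_{-1}=w_{-1}=0$ and $z_{-1}=z_0$. In both cases Lemmas \ref{lem:nu} and \ref{lem:chi} give
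\[
\log\chi_n\le\eps/12+y_{n'}+b_n,\qquad b_n:=\log(1+z_{n'}).
\]
Since $\frac12\log r\ge\frac13\log r+\eps/6$, induction yields $\log\gamma_n\le w_{n'}+h_n$, where
\[
h_0=\log\kappa_0,\qquad h_{n+1}=(h_n+b_n-\tfrac13\log r)_+.
\]
The $b_n$ are nonincreasing, so $h_n=(h_0+\sum_{j<n}b_j-\frac n3\log r)_+$. Comparing the sum with an integral, and using $u/(1-e^{-u})\le1+u$,
\[
\sum_{j\geq 0}b_j\le2\log\nu_0+\frac1{\log r}\int_0^{\log\nu_0}\frac{u\,du}{1-e^{-u}}\le\log\frac{F(\nu_0)}{\nu_0}.
\]
With $t=r^{-n/3}\le 1$, it follows that
\[
e^{h_n}(1+z_n)\le\big(1+(\kappa_0F(\nu_0)/\nu_0-1)t\big)\big(1+(\nu_0-1)t\big)\le\Lambda_n.
\]
Lemmas \ref{lem:fid} and \ref{lem:nu} now give
\[
\Theta_n\le\Lambda_n(1+\theta)\,e^{y_n}\,e^{w_{n'}}\,(1+\|\Psi_n\|).
\]
If the constant in the theorem is large, then in both cases $N\eps\delta^2/q$ and $\alpha\eps\delta/q$ exceed any prescribed absolute constant. By Lemmas \ref{lem:fid} and \ref{lem:lyap}, each of the last three factors then has $L^q$ norm at most $1+\delta/12$. H\"older's inequality gives $\|\Theta_n\|_{L^s}\le(1+\delta/12)^4\Lambda_n\le(1+\delta)\Lambda_n$.
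\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Here $\chi_n=1$, so it suffices to bound $\E\tr(Q_n^{-1}\Err_n)$. We use the Mahalanobis recursion of \cite{MT}. By \eqref{rec}, $L^TQ_{n+1}^{-1}L\preceq\Ph^{-1}$ and $GG^T\preceq Q_{n+1}$. Therefore
\[
\tr(Q_{n+1}^{-1}\Err_{n+1})\le\tr(\Ph^{-1}\widehat\Err_{n+1})+d.
\]
The matrix $\widehat\Err_{n+1}$ is $\F_n$-measurable, and Lemma \ref{lem:inv} gives $\E[\Ph^{-1}\mid\F_n]\preceq\beta r\Pb^{-1}$. By \eqref{Pbar}, $rA^T\Pb^{-1}A\preceq Q_n^{-1}$ and $r(\Sigma_n+\Sigma_n^+/K)\preceq2\Pb$. Hence
\[
\E\tr(Q_{n+1}^{-1}\Err_{n+1})\le\beta\,\E\tr(Q_n^{-1}\Err_n)+3d,
\]
and iteration finishes the proof.
\end{proof}

\section{Estimates for noncentral random matrices}\label{sec:rmt}

\subsection{One sampling step in a Gaussian norm}\label{sec:norm}

Fix an even integer $q\ge2\ell$. Let $g,g'$ be independent standard vectors in $\R^d$, and let $m_q$ be the $L^q$ norm of an $\mathcal N(0,1)$ variable. Note that $m_q^q=(q-1)!!\ge(q/e)^{q/2}$. For a fixed matrix $\Psi$, define
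\[
\tn\Psi=m_q^{-2}\|g^T\Psi g'\|_{L^q}=m_q^{-1}\big\|\,|\Psi g|\,\big\|_{L^q}.
\]
This is a norm. The first formula shows that it is invariant under transposition, and the second then gives
\begin{equation}\label{ideal}
\|\Psi\|\le\tn\Psi,\qquad\tn{O\Psi O'}\le\|O\|\,\tn\Psi\,\|O'\|.
\end{equation}
A chi variable with at most $q$ degrees of freedom has $L^q$ norm at most $\sqrt{2q}\le3m_q$. So for every matrix $B$ with $d$ columns and rank at most $q$,
\begin{equation}\label{lowrank}
\big\|\,|Bg|\,\big\|_{L^q}\le3m_q\|B\|.
\end{equation}

\begin{thm}\label{thm:rmt}
Let $N\ge\D q$ and let $\Omega$ be as in \eqref{Omega}. Fix a symmetric $\Psi$ and a $d\times2\ell$ matrix $J$ with $\|J\|\le1$. Put
\[
W=I+J\Omega J^T,\qquad \Psi'=W^{-1/2}\Psi W^{-1/2}+W^{-1}-I.
\]
Then
\[
\big\|\tn{\Psi'}\big\|_{L^q}^2\le\tn\Psi^2+\D\frac qN\big(1+\tn\Psi^2\big).
\]
\end{thm}

\begin{proof}
Write $x=\tn\Psi$, $\Xi=J\Omega J^T$ and $\omega=\|\Omega\|^2\max\{1,\|(I+\Omega)^{-1}\|\}$.

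\medskip\noindent\textbf{Step 1: $\|\omega\|_{L^q}\le\D q/N$.}
Since $\|\Omega\|\le3\eta+\eta^2$, the $L^{4q}$ norm of $\|\Omega\|$ is at most $\D\sqrt{q/N}$ by \eqref{eta}. The quadratic form of $I+\Omega$ at $(u,v)$ equals $|u+Z'^Tv/\sqrt N|^2+|Z''^Tv|^2/N$. Bounding first $|v|$ and then $|u|$ by this form gives
\[
\|(I+\Omega)^{-1}\|^{1/2}\le1+(1+\eta)\sqrt N/s_{\min}(Z'').
\]
By \cite[Proposition 10.4]{HMT}, a standard $a\times b$ matrix with $b-a\ge4$ satisfies
\[
\Prob\Big(\frac1{s_{\min}}\ge\frac{e\sqrt b\,t}{b-a+1}\Big)\le t^{-(b-a+1)},\qquad t\ge1.
\]
Thus $\Prob(\sqrt N/s_{\min}(Z'')\ge2et)\le t^{-N/2}$, and this ratio has $L^{8q}$ norm at most $\D$. H\"older's inequality proves the bound on $\omega$.

\medskip\noindent\textbf{Step 2: linearization.}
For $w>0$,
\[
|w^{-1/2}-1|\le|w-1|\,w^{-1/2},\qquad|w^{-1/2}-1+\tfrac12(w-1)|\le(w-1)^2w^{-1/2}.
\]
Also $\|W^{-1}\|\le\max\{1,\|(I+\Omega)^{-1}\|\}$, because $\|J\|\le 1$. So $E_1=W^{-1/2}-I$ and $E_2=E_1+\Xi/2$ satisfy $\|E_1\|^2\le\omega$ and $\|E_2\|\le\omega$. Let
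\[
\Psi_{\rm lin}=\Psi-\tfrac12(\Xi\Psi+\Psi\Xi)-\Xi.
\]
Then
\[
\Psi'-\Psi_{\rm lin}=E_2\Psi+\Psi E_2+E_1\Psi E_1+\Xi W^{-1}\Xi.
\]
The last term has rank at most $2\ell\le q$ and operator norm at most $\omega$. By \eqref{ideal} and \eqref{lowrank},
\begin{equation}\label{rem}
\tn{\Psi'-\Psi_{\rm lin}}\le3\omega(1+x).
\end{equation}

\medskip\noindent\textbf{Step 3: a scalar inequality of hypercontractive type.}
For a fixed real $y$ and a fixed matrix $T$, we claim that
\begin{equation}\label{hyper}
\E\big(y-\tr(\Omega T)\big)^q\le\Big(y^2+\D\frac qN\|T\|_F^2\Big)^{q/2}.
\end{equation}
We may take $T$ symmetric. Then $U=\tr(\Omega T)$ is a sum of two centered terms. The first is Gaussian, with variance at most $2\|T\|_F^2/N$. The second is a weighted sum of independent centered squares of standard Gaussians. Its weights have Euclidean norm at most $\|T\|_F/\sqrt N$ and size at most $\|T\|_F/N$. Bernstein's inequality therefore gives $\|U\|_{L^{2j}}\le\D\sqrt{j/N}\,\|T\|_F$ for $1\le j\le N$.

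Let $U'$ be an independent copy of $U$. By Jensen's inequality and symmetry,
\[
\E(y-U)^q\le\E(y-U+U')^q\le\sum_{j=0}^{q/2}\binom q{2j}y^{q-2j}\big(\D j\|T\|_F^2/N\big)^j.
\]
For $j\geq 1$,
\[
\binom q{2j}=\binom{q/2}j\frac{(q-1)(q-3)\cdots(q-2j+1)}{(2j-1)!!}\le\binom{q/2}j\Big(\frac{eq}j\Big)^j,
\]
so the binomial theorem gives \eqref{hyper}.

\medskip\noindent\textbf{Step 4: summing up.}
Take $g,g'$ independent of $\Omega$. Then $g^T\Psi_{\rm lin}g'=g^T\Psi g'-\tr(\Omega T)$, where
\[
T=J^T\big(\tfrac12\Psi g'g^T+\tfrac12g'g^T\Psi+g'g^T\big)J.
\]
We have
\[
\|T\|_F\le\tfrac12|\Psi g'||J^Tg|+\tfrac12|J^Tg'||\Psi g|+|J^Tg'||J^Tg|.
\]
By independence and \eqref{lowrank}, the $L^q$ norm of $\|T\|_F$ is at most $9m_q^2(1+x)$. Apply \eqref{hyper} given $g,g'$, then Minkowski's inequality in $L^{q/2}$, and divide by $m_q^4$. This gives
\[
\big\|\tn{\Psi_{\rm lin}}\big\|_{L^q}^2\le x^2+\D\frac qN(1+x)^2.
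\]
By \eqref{rem} and Step 1, replacing $\Psi_{\rm lin}$ with $\Psi'$ adds at most $\D(1+x)q/N$ to the $L^q$ norm. Squaring completes the proof.
\end{proof}

\subsection{The mean of the inverse}

An exact expression for the mean of an inverse noncentral Wishart matrix is given in \cite{HK}. We need a simple bound in the Loewner order.

\begin{lem}\label{lem:inv}
Let $Z$ be a standard $d\times N$ matrix with $N>d+3$. Fix matrices $M$, $\Gamma$ and $B\succ0$, and let $P=(M+\Gamma Z)(M+\Gamma Z)^T+B$. Then
\[
\E P^{-1}\preceq a\,(\E P)^{-1},\qquad a=\frac N{N-d-3}.
\]
\end{lem}

\begin{proof}
By bounded convergence we may assume that $\Gamma$ is invertible. It suffices to treat $B=0$, since $X\mapsto(X^{-1}+B)^{-1}$ is concave and monotone. After a change of coordinates and a rotation of $\R^N$, we may assume $\Gamma=I$ and $M=[\diag(m_i),0]$. Then $\E P=\diag(N+m_i^2)$. Changing the signs of row $i$ and column $i$ preserves the law of $M+Z$, so $\E P^{-1}$ is diagonal. We bound its first entry.

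Put $k=N-d+1\ge5$. A noncentral chi-square variable with $k$ degrees of freedom and noncentrality $\mu$ has mean inverse $f=\E(k-2+2j)^{-1}$, where $j$ is Poisson with mean $\mu/2$. Hence $f\le1/(k-2)$. Also
\[
\mu f=\E\frac{2j}{k-4+2j}\le1-(k-4)f,
\]
which is the classical bound $f\le1/(k-4+\mu)$.

Write the last $d-1$ rows of $M+Z$ as $[z,Y]$, where $z$ is a standard column. The squared distance from the first basis vector of $\R^N$ to their span is $1/t$, with $t=1+z^T(YY^T)^{-1}z$. The quantity $1/[P^{-1}]_{11}$ is the squared distance from the first row to this span. Given the other rows, it is noncentral chi-square with $k$ degrees of freedom and noncentrality $m_1^2/t$.

In the same way, each diagonal entry of $(YY^T)^{-1}$ is conditionally the inverse of a noncentral chi-square variable with $k$ degrees of freedom. So $\E t\le1+(d-1)/(k-2)\le a$. The function $t\mapsto1/(k-4+m_1^2/t)$ is concave and increasing, and $k-4=N/a$. Therefore
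\[
\E[P^{-1}]_{11}\le\frac1{k-4+m_1^2/a}=\frac a{N+m_1^2}.\qedhere
\]
\end{proof}

\section{Conclusion and discussion}

A low effective dimension is by itself enough for the EnKF of \cite{MT} to perform as well as its reference Kalman filter in every direction, up to a factor close to one. Observability, bounds on the coefficients and Gaussian system noise are not needed. In the worst case the required inflation is of order $p/K$ when the projection keeps $3p$ directions. It rises to order $\sqrt{p/K}$ when only $p$ are kept, because sampling noise can then displace a weakly unstable direction.

Several questions remain.
\begin{itemize}
\item We do not know at which rank between $p$ and $3p$ the threshold changes order, or its leading constant when $p\ll d$.
\item The dependence on $\delta$ in Theorem \ref{thm:main} is not claimed to be optimal.
\item The comparison is with the inflated filter \eqref{ref}. Its distance from the optimal filter is a separate, deterministic question about Riccati equations.
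\item The proofs use linear dynamics and Gaussian ensemble perturbations. Nonlinear models and spatial localization are not covered.
\end{itemize}

\end{document}
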